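\documentclass{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\tp}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\e}{\mathbf{e}}

\title{Polynomial Reconstruction Problem for Irregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph whose largest eigenvalue $\lambda_1$ is at least a large absolute constant times one plus its average degree. We prove that the characteristic polynomials of the vertex-deleted subgraphs of $G$ determine that of $G$, provided that the spectral gap of $G$ is at least $e^{-\lambda_1}$, or that $G$ is $3$-connected. In particular, the polynomial reconstruction problem has a positive answer for every $3$-connected planar graph of large maximum degree. The proof shows that the difference of the adjacency matrices of a counterexample pair would send a principal eigenvector closer to zero than an integer matrix can. The problem remains open in general.
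\end{abstract}

\section{Introduction}
Kelly and Ulam conjectured that a graph with at least three vertices is determined by its vertex-deleted subgraphs. In 1973, Cvetkovi\'c proposed a spectral counterpart (see \cite{GC}). The \textit{polynomial deck} of a graph $G$ is the multiset of the characteristic polynomials $\chi_{G-v}(t)$, for $v\in V(G)$. We call $G$ \textit{polynomially reconstructible} if $\chi_H=\chi_G$ for every graph $H$ with the same polynomial deck.

\begin{problem}[Cvetkovi\'c, 1973]
\label{prob}
Is every graph with at least three vertices polynomially reconstructible?
\end{problem}

The polynomial deck gives the derivative of $\chi_G$, so only the constant term is in question. This term can be recovered from richer data: Tutte \cite{tutte} recovered it from the vertex-deleted subgraphs themselves, and Hagos \cite{hagos} from the characteristic polynomials of these subgraphs and their complements. Problem \ref{prob} is known to have a positive answer for
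\begin{itemize}
\item regular graphs, and graphs with at most ten vertices;
\item trees \cite{CL} and unicyclic graphs \cite{SS};
\item certain bipartite graphs, disconnected graphs, and graphs with pendant vertices.
\end{itemize}
These results are surveyed by Sciriha and Stani\'c \cite{survey}. More recently, Spier \cite{spier} showed that the polynomial deck determines the constant term modulo $2$, and modulo $4$ for graphs of even order. He also settled the case of graphs with no $4$-cycles whose walk matrix has rank at most two. In the other direction, Schwenk \cite{schwenk} suspected that counterexamples exist, and Cooper and Okur \cite{CO} found them among $3$-uniform hypergraphs.

Our main theorem gives a positive answer for graphs that are far from regular, under either of two mild conditions. Write $\lambda_1\geq\lambda_2$ for the two largest eigenvalues of $G$, and $d(G)$ for the geometric mean of the numbers $1+\deg v$. We show that there is an absolute constant $C$ such that a graph with $\lambda_1\geq C\,d(G)$ is polynomially reconstructible whenever
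\begin{enumerate}
\item[(a)] $\lambda_1-\lambda_2\geq e^{-\lambda_1}$, or
\item[(b)] $G$ is $3$-connected.
\end{enumerate}
Nothing is assumed about the other graph with the same deck. Condition (a) involves neither connectivity nor minimum degree; for instance, most of the vertices may lie on a pendant path. In any class of bounded average degree, the inequality $\lambda_1\geq C\,d(G)$ holds as soon as a single vertex has large enough degree. Thus the theorem covers all graphs of large maximum degree in such a class that are $3$-connected or have bounded diameter. It does not settle Problem \ref{prob}, and we describe what is left in Remark \ref{rmk:left}.

As in \cite{CO}, we evaluate the Lagrangian of one member of a pair, here a quadratic form, at the principal eigenvector of the other. Reading eigenvector entries from vertex-deleted subgraphs is an idea that goes back to Tutte \cite{tutte} and to Godsil and McKay \cite{GM}. Our starting point is that, in a counterexample, the principal eigenvector $\y$ of one graph is the entrywise square root of the diagonal of a resolvent of the other. If $M$ is the difference of the two adjacency matrices, it follows that $\y^\tp M\y\geq 1$, although $(M\y)_i$ is at most $\deg(i)/y_i$ in absolute value. Since $M$ has integer entries, some entry of $\y$ must be far smaller than one would expect. Under condition (b), we rule this out directly. Under condition (a), it forces both graphs to contain a narrow strip on which $\y$ is still large. We cut $M$ across this strip and repeat the integrality argument on one side, using random spanning trees to show that the quadratic form stays positive there.

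\section{Preliminaries}
Graphs are finite and simple, with vertex set $[n]=\{1,\ldots,n\}$ unless stated otherwise. For a graph $G$ with adjacency matrix $A_G$, we put $\chi_G(t)=\det(tI-A_G)$ and denote its roots by $\lambda_1(G)\geq\cdots\geq\lambda_n(G)$. We write $d_i$ for the degree of $i$, and $\Delta$ for the maximum degree. The all-ones vector is $\one$, and the standard basis vectors are $\e_i$. A subscript $W\subseteq[n]$ denotes the restriction of a vector, or the principal submatrix, indexed by $W$.

Constants implied by $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity that tends to zero, uniformly in the graph, as the spectral radius tends to infinity.

\begin{defn}
For a graph $G$ and a real number $D>0$, let
$$ d(G)=\prod_{i=1}^n (1+d_i)^{1/n}, $$
and let $n_D$ be the number of vertices of degree at most $D$.
\end{defn}
Note that $d(G)$ is at least $1$, and at most one plus the average degree.

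\begin{remark}
\label{rmk:spectral}
We use the following standard facts (see \cite{BH,godsil}), together with the Perron--Frobenius Theorem and interlacing.
\begin{enumerate}
\item The $i$-th diagonal entry of the adjugate of $tI-A_G$ is $\chi_{G-i}(t)$, and $\chi_G'=\sum_i\chi_{G-i}$.
\item We have $\sqrt{\Delta}\leq\lambda_1<n$ and $\sum_k\lambda_k^2=\sum_i d_i\leq n\lambda_1$.
\item For $t>\lambda_1$, the matrix $(tI-A_G)^{-1}$ is positive definite and entrywise non-negative. Its $(i,j)$ entry is positive when $i$ and $j$ lie in the same component.
\end{enumerate}
\end{remark}

\begin{remark}
\label{rmk:networks}
We also use some facts about a connected graph whose edges have positive conductances (see \cite[Chapters 2 and 4]{LP}). The resistance of an edge is the reciprocal of its conductance.
\begin{enumerate}
\item The effective resistance between a vertex $z$ and a non-empty set $S\not\ni z$ is the $(z,z)$ entry of the inverse of the weighted Laplacian with the rows and columns of $S$ removed. It is at most the total resistance of any walk from $z$ to $S$, and at least the reciprocal of the total conductance at $z$.
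\item Choose a spanning tree $T$ with probability proportional to the product of its conductances. By Kirchhoff's theorem, the probability that $ij\in T$ is the conductance of $ij$ times the effective resistance between $i$ and $j$. Conditioning on $T$ containing a given forest amounts to contracting that forest.
\end{enumerate}
\end{remark}

The first lemma is a standard Liouville-type estimate. It is our source of contradictions.

\begin{lemma}
\label{lem:integer}
Let $M$ be a symmetric integer matrix whose $i$-th row has squared length at most $r_i$. Then, for every real vector $\mathbf{w}$,
$$ |\mathbf{w}^\tp M\mathbf{w}|\leq \|M\mathbf{w}\|^2\prod_i(1+r_i)^{1/2}. $$
\end{lemma}
\begin{proof}
The product of the non-zero eigenvalues of $M$ is a non-zero integer. Hence each non-zero eigenvalue $\theta$ satisfies
$$ \frac{1}{|\theta|}\leq\det(I+M^2)^{1/2}\leq\prod_i(1+r_i)^{1/2}, $$
where the second step is Hadamard's inequality. Multiply by $\theta^2$, and expand $\mathbf{w}$ in an orthonormal eigenbasis.
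\end{proof}

\begin{lemma}
\label{lem:product}
Let $t\geq1$ and $r\leq n$. If the real numbers $\theta_1,\ldots,\theta_r$ are at most $t-e^{-t}$ and satisfy $\sum_k\theta_k^2\leq nt$, then
$$ \prod_{k=1}^r(t-\theta_k)\geq t^re^{-9n}. $$
\end{lemma}
\begin{proof}
At most $4n/t$ of the numbers exceed $t/2$, and each of these contributes a factor of at least $e^{-t}\geq te^{-2t}$. Each of the others contributes at least $t/2$.
\end{proof}

\begin{lemma}
\label{lem:light}
For any graph $G$, any $D>0$ and any $t\geq\max\{1,\lambda_1(G)\}$,
$$ n_D\ln\frac{t}{1+D}\leq n\ln\frac{t}{d(G)}+2n. $$
\end{lemma}
\begin{proof}
We have $n\ln(t/d(G))=\sum_i\ln(t/(1+d_i))$. A term with $d_i\leq D$ is at least $\ln(t/(1+D))$. Any other term is at least $-(1+d_i)/t$, and $\sum_i(1+d_i)\leq 2nt$.
\end{proof}

\section{Main Theorem}
Suppose that $X$ and $Y$ are graphs on $n\geq3$ vertices with the same polynomial deck and different characteristic polynomials. Label their vertices so that
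$$ \chi_{X-i}=\chi_{Y-i}=:\chi_i\qquad\text{for each } i\in[n]. $$
By Remark \ref{rmk:spectral}, we may assume that $\chi_X=\chi_Y+c$ for a positive integer $c$. The number of edges of a graph is minus the third coefficient of its characteristic polynomial. So $X$ and $Y$ have equally many edges, as do $X-i$ and $Y-i$, and each vertex $i$ has the same degree $d_i$ in both graphs. Put $d=d(X)=d(Y)$.

Let $A$ and $B$ be the adjacency matrices of $X$ and $Y$, and let $M=B-A$. Then $M\one=0$, and the $i$-th row of $M$ has at most $2d_i$ non-zero entries, each equal to $\pm1$. Lemma \ref{lem:integer} gives
\begin{equation}
\label{eq:liouville}
|\mathbf{w}^\tp M_W\mathbf{w}|\leq(2d)^{n/2}\|M_W\mathbf{w}\|^2\qquad\text{for all } W\subseteq[n] \text{ and } \mathbf{w}\in\mathbb{R}^W,
\end{equation}
and Hadamard's inequality gives
\begin{equation}
\label{eq:c}
c=|\det A-\det B|\leq 2d^{n/2}.
\end{equation}
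Let $\mu=\lambda_1(Y)$. Since $\chi_X(t)\geq c$ for all $t\geq\mu$, we have $\lambda_1(X)<\mu$.

\begin{defn}
Let $R=(\mu I-A)^{-1}$, and define the positive vector $\y$ by
$$ y_i^2=R_{ii}=\chi_i(\mu)/c. $$
Put $\mathbf{g}=M\y$. The \textit{charge} of a vertex $i$ is $q_i=y_ig_i$, and the charge of a set $W$ is $q(W)=\sum_{i\in W}q_i$.
\end{defn}

\begin{lemma}
\label{lem:basic}
The graph $Y$ is connected and $B\y=\mu\y$, so that $\mathbf{g}=(\mu I-A)\y$. Furthermore:
\begin{enumerate}
\item If $ij$ is an edge of $X$ or of $Y$, then $y_j\leq\mu y_i$.
\item We have $1-d_i/2<q_i\leq1$. In particular, $|q_i|\leq d_i$, and $g_i>0$ whenever $d_i\leq2$.
\item We have $q([n])\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\chi_i(\mu)>0$ for every $i$. If $Y$ were disconnected, we could delete a vertex outside a component of spectral radius $\mu$ and get $\chi_i(\mu)=0$. So $Y$ is connected, and the adjugate of $\mu I-B$ is a multiple of $\mathbf{v}\mathbf{v}^\tp$, where $\mathbf{v}$ is the principal eigenvector of $Y$. Comparing diagonals shows that $\y$ is a multiple of $\mathbf{v}$.
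\begin{enumerate}
\item For an edge of $Y$, this follows from $B\y=\mu\y$. For an edge of $X$, the $(i,j)$ entry of $(\mu I-A)R=I$ gives $R_{jj}\leq\mu R_{ij}$, and $R_{ij}<y_iy_j$ because $R$ is positive definite.

\item The $(i,i)$ entry of the same identity gives
\begin{equation}
\label{eq:charge}
q_i=1-\sum_{j:\,ij\in E(X)}(y_iy_j-R_{ij}).
\end{equation}
As $d_i\geq1$, it is enough to show that $0<y_iy_j-R_{ij}<1/2$ for each edge $ij$ of $X$. The first inequality was noted above. The matrix $R_{\{i,j\}}$ is the inverse of the Schur complement of $\mu I-A$ onto $\{i,j\}$. Since $(\mu I-A_{X-i-j})^{-1}$ is entrywise non-negative, the off-diagonal entry of this Schur complement is at most $-1$. Therefore,
$$ R_{ij}\geq\det R_{\{i,j\}}=(y_iy_j-R_{ij})(y_iy_j+R_{ij})>2R_{ij}(y_iy_j-R_{ij}). $$

\item By the Cauchy--Schwarz inequality, $y_1^2\leq R_{11}\cdot\y^\tp R^{-1}\y=y_1^2\,q([n])$. \qedhere
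\end{enumerate}
\end{proof}

\begin{lemma}
\label{lem:small_entry}
There is a vertex $v$ with $y_v^2\leq n^3(2d)^{n/2}$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:basic} and \eqref{eq:liouville},
$$ 1\leq\y^\tp M\y\leq(2d)^{n/2}\sum_i\frac{q_i^2}{y_i^2}\leq\frac{n^3(2d)^{n/2}}{\min_i y_i^2}. $$
\end{proof}

We would like to apply the same argument to a set of vertices on which $\y$ is large. For this, we need such a set to have positive charge. The next lemma provides it when the set is attached to the rest of $X$ through at most two vertices.

\begin{lemma}
\label{lem:separator}
Let $W\subseteq[n]$, let $P$ be a path of length $\ell\geq0$ in $X-W$, and let $S$ be the set of its one or two ends. Suppose that some edge of $X$ leaves $W$, and that every such edge ends in $S$. Then,
$$ q(W)\geq\tfrac12\mu^{-2\ell}. $$
\end{lemma}
\begin{proof}
Let $K$ be the vertex set of the component of $X$ that contains $P$. Any other component $K'$ is contained in $W$ or disjoint from it, and its charge is $\y_{K'}^\tp(\mu I-A_{K'})\y_{K'}>0$. So we may assume that $W\subseteq K$.

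Fix $a\in S$, and let $u_i=R_{ia}>0$ for $i\in K$. Then $(\mu I-A_K)\mathbf{u}=\e_a$. In particular, the sum of $\mathbf{u}$ over the neighbors of any vertex $j$ is at most $\mu u_j$. Give each edge $ij$ of $X[K]$ the conductance $u_iu_j$, let $L$ be the weighted Laplacian, and let $T$ be the random spanning tree of Remark \ref{rmk:networks}. With $U=\mathrm{diag}(\mathbf{u})$, we have
$$ U(\mu I-A_K)U=L+u_a\e_a\e_a^\tp. $$
If this matrix sends $\mathbf{w}$ to $\e_i-\e_j$, then summing coordinates shows that $w_a=0$, so $L\mathbf{w}=\e_i-\e_j$. Its inverse can therefore be used to compute effective resistances. For each edge $ij$, we obtain
$$ \Pr(ij\in T)=\frac{u_j}{u_i}R_{ii}+\frac{u_i}{u_j}R_{jj}-2R_{ij}\geq2(y_iy_j-R_{ij}). $$
By \eqref{eq:charge}, it follows that
$$ 2q(W)\geq\mathbb{E}\sum_{i\in W}(2-\deg_Ti)=\mathbb{E}\sum_F\bigl(2-e_T(F,S)\bigr), $$
where $F$ ranges over the components of $T[W]$, and $e_T(F,S)$ counts the edges of $T$ from $F$ to $S$. Each $F$ sends at most one edge to each vertex of $S$, so every term of the last sum is non-negative. If $P\subseteq T$, then every term is at least $1$, because $T$ has no cycle. Hence $2q(W)\geq\Pr(P\subseteq T)$.

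Finally, traverse $P$ from one end. Given that $T$ contains the edges traversed so far, it contains the next edge, from $i$ to a new vertex $j$, with probability at least $u_iu_j/(\mu u_j^2)\geq\mu^{-2}$, by Remark \ref{rmk:networks}. Thus $\Pr(P\subseteq T)\geq\mu^{-2\ell}$.
\end{proof}

Next, we sort the vertices according to the size of $\y$. Define $\tau,\gamma>0$ by
\begin{equation}
\label{eq:tau}
\tau^2=20\,n^3\mu^{12}(2d)^{n/2}\qquad\text{and}\qquad\gamma=n/\tau.
\end{equation}
By Lemma \ref{lem:basic}, we have $|g_i|\leq\gamma\leq1$ whenever $y_i\geq\tau$.

\begin{defn}
\label{def:window}
Fix real numbers $D\geq1$ and $\alpha\in[0,1)$. For $k\in\mathbb{Z}$, let $s_k=\mu^{k+\alpha}$, and define the \textit{level}
$$ L_k=\{i: s_k\leq y_i<s_{k+1}\}. $$
A vertex $i\in L_k$ is \textit{marginal} if $y_i<4D^2s_k$. A \textit{window} is a sequence of $24$ consecutive non-empty levels $L_p,\ldots,L_{p+23}$ with $s_{p-2}\geq\tau$. The window is \textit{good} if
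\begin{enumerate}
\item[i)] the levels $L_{p-2},\ldots,L_{p+24}$ contain at most $D$ vertices in total, and
\item[ii)] the levels $L_p,\ldots,L_{p+23}$ contain no marginal vertex.
\end{enumerate}
\end{defn}
By Lemma \ref{lem:basic}, every edge of $X$ or $Y$ lies within a level or joins consecutive levels.

\begin{lemma}
\label{lem:helper}
Let $L_k$ be a level of a good window.
\begin{enumerate}
\item Every vertex of $L_{k-1}\cup L_k$ has degree less than $D$.
\item For each $i\in L_{k-1}$, the entries $M_{ij}$ with $j\in L_k$ either all vanish or include both $1$ and $-1$.
\item Every vertex of $L_k$ has a neighbor in $L_{k+1}$ in the graph $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from condition i). For Part 2, the equation $(M\y)_i=g_i$ gives
$$ \Bigl|\sum_{j\in L_k}M_{ij}y_j\Bigr|\leq1+2Ds_k<4D^2s_k\leq\min_{j\in L_k}y_j. $$
If Part 3 failed for $i\in L_k$, then we would have $\mu y_i=g_i+(A\y)_i\leq1+Ds_{k+1}$, whereas condition ii) gives $\mu y_i\geq4D^2s_{k+1}$.
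\end{proof}

The next two lemmas show that the levels of a good window have average size greater than two.

\begin{lemma}
\label{lem:width_one}
A good window has at most one level of size one.
\end{lemma}
\begin{proof}
Suppose that $L_k=\{v\}$ and $L_{k'}$ are two such levels, with $k<k'$. Let
$$ U=L_k\cup\cdots\cup L_{k'-1}\qquad\text{and}\qquad W=\bigcup_{l\geq k}L_l. $$
By Lemma \ref{lem:helper}, the matrix $M$ has no non-zero entry between $L_{k-1}$ and $L_k$, or between $L_{k'-1}$ and $L_{k'}$. So $M_U$ and $M_W$ are both direct summands of $M$. As $M\one=0$, it follows that $\sum_{i\in U}g_i=0$. Therefore,
$$ |q_v|\leq\sum_{i\in U\setminus\{v\}}|q_i|\,\frac{y_v}{y_i}\leq D\cdot D\cdot\frac{1}{4D^2}=\frac14. $$
Lemma \ref{lem:separator}, with $S=\{v\}$, gives $q(W\setminus\{v\})\geq1/2$, and so $q(W)\geq1/4$. On the other hand, $M_W\y_W=\mathbf{g}_W$, so by \eqref{eq:liouville} and \eqref{eq:tau},
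$$ q(W)=\y_W^\tp M_W\y_W\leq(2d)^{n/2}n\gamma^2\leq\frac1{20}, $$
a contradiction.
\end{proof}

\begin{lemma}
\label{lem:width_two}
A good window does not contain eight consecutive levels of size two.
\end{lemma}
\begin{proof}
Suppose otherwise. After shifting indices, let these levels be $L_k=\{a_k,b_k\}$ for $0\leq k\leq7$, and put $\delta_k=y_{a_k}-y_{b_k}$.

First, we determine $M$ on these levels. For $0\leq k\leq6$, let $N_k$ be the block of $M$ with rows $L_k$ and columns $L_{k+1}$. By Lemma \ref{lem:helper}, each row of $N_k$ sums to zero. For $1\leq k\leq6$, adding the rows $a_k$ and $b_k$ of the equation $M\one=0$ then gives $M_{a_kb_k}=0$. Taking these two rows separately shows that each column of $N_{k-1}$ sums to zero. Hence,
$$ N_k=m_k\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad m_k\in\{0,1,-1\},\qquad\text{for } 0\leq k\leq5. $$
If $m_k\neq0$, then the edges of $X$ between $L_k$ and $L_{k+1}$ form one perfect matching, and those of $Y$ form the other. We also obtain
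\begin{equation}
\label{eq:strip}
g_{a_k}=-g_{b_k}=m_k\delta_{k+1}+m_{k-1}\delta_{k-1}\qquad\text{for } 1\leq k\leq5.
\end{equation}

Next, we claim that, for some $j\in\{1,2,3\}$, the vertices $a_j$ and $b_j$ are adjacent in $X$ or have a common $X$-neighbor in $L_{j-1}$. If not, then by Lemma \ref{lem:helper}, every vertex of $L_0\cup L_1\cup L_2$ has exactly one $X$-neighbor in the next level. Let $k\in\{1,2\}$. If the two edges of $X$ between $L_{k-1}$ and $L_k$ were disjoint, then $a_k$ and $b_k$ would both have degree $2$. Lemma \ref{lem:basic} would give $g_{a_k},g_{b_k}>0$, contrary to \eqref{eq:strip}. So these edges are not disjoint. Thus $m_{k-1}=0$, and $L_k$ contains a vertex of degree $1$. But now $m_0=m_1=0$, so $\mathbf{g}$ vanishes on $L_1$, although it is positive at a vertex of degree $1$. This proves the claim.

Fix such a $j$. We now find $k\in\{j,j+1,j+2\}$ such that
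\begin{equation}
\label{eq:cut}
m_l\neq0 \ \text{ for } j\leq l<k,\qquad|m_k\delta_k|\leq\gamma,\qquad|m_k\delta_{k+1}|\leq\gamma.
\end{equation}

\noindent\textbf{Case 1:} One of $m_j,m_{j+1},m_{j+2}$ is zero. Let $k$ be the index of the first that is.

\noindent\textbf{Case 2:} None of them is zero. Let $k=j+1$. By \eqref{eq:strip}, we have $|\delta_{k-1}|\leq|\delta_{k+1}|+\gamma$ and $|\delta_{k+2}|\leq|\delta_k|+\gamma$. For $l\in\{k,k+1\}$, subtracting the rows $a_l$ and $b_l$ of the equation $B\y=\mu\y$ gives
$$ (\mu+B_{a_lb_l})\,\delta_l=\pm\delta_{l-1}\pm\delta_{l+1}. $$
Hence $\mu|\delta_k|\leq2|\delta_{k+1}|+\gamma$ and $\mu|\delta_{k+1}|\leq2|\delta_k|+\gamma$. Since non-marginal vertices exist, we have $\mu>4$, and \eqref{eq:cut} follows.

\smallskip
In both cases, let $W=\bigcup_{l>k}L_l$. Extend the path from $a_j$ to $b_j$ along the perfect matchings between $L_j,\ldots,L_k$. This gives a path from $a_k$ to $b_k$ in $X-W$ of length at most $6$. By Lemma \ref{lem:separator}, we have $q(W)\geq\mu^{-12}/2$. On the other hand,
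$$ M_W\y_W=\mathbf{g}_W-m_k\delta_k(\e_{a_{k+1}}-\e_{b_{k+1}}), $$
and each entry of this vector is at most $2\gamma$ in absolute value. Therefore,
\begin{align*}
q(W)&=\y_W^\tp M_W\y_W+m_k\delta_k\delta_{k+1}\\
&\leq(2d)^{n/2}\cdot4n\gamma^2+\gamma^2&&\text{by \eqref{eq:liouville} and \eqref{eq:cut}}\\
&\leq\mu^{-12}/4&&\text{by \eqref{eq:tau},}
\end{align*}
a contradiction.
\end{proof}

A spectral gap forces the number of levels to be so large that they cannot be this wide.

\begin{lemma}
\label{lem:gap}
If $G\in\{X,Y\}$ satisfies $\lambda_1(G)-\lambda_2(G)\geq e^{-\lambda_1(G)}$, then $\mu=O(d)$.
\end{lemma}
\begin{proof}
We may assume that $\mu\geq d$ and that $\mu$ is large. Since $\mu\geq\lambda_1(G)$, Lemma \ref{lem:product} gives
$$ c\sum_iy_i^2=\chi_G'(\mu)\geq\prod_{k\geq2}(\mu-\lambda_k(G))\geq\mu^{n-1}e^{-9n}. $$
Let $\ell=\log_\mu(\max_iy_i/\tau)$. By \eqref{eq:c}, \eqref{eq:tau} and the bound $\mu<n$,
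\begin{equation}
\label{eq:many_levels}
2\ell\ln\mu\geq n\ln(\mu/d)-O(n).
\end{equation}

In Definition \ref{def:window}, take $D=(\ln\mu)^2$. If $\alpha$ is chosen uniformly at random, then each vertex is marginal with probability $\log_\mu(4D^2)=o(1)$. So we may fix $\alpha$ such that only $o(1)\,n_D$ of the vertices of degree at most $D$ are marginal.

By Lemma \ref{lem:small_entry}, some entry of $\y$ is less than $\tau$. As $Y$ is connected, every level $L_k$ with $\tau\leq s_k\leq\max_iy_i$ is non-empty. We can therefore choose at least $\ell/24-2$ disjoint windows. A vertex is counted in condition i) for at most two of them, so at most $2n/D$ of them violate this condition. The others contain only vertices of degree at most $D$, and so at most $o(1)\,n_D$ of the others violate condition ii).

Divide a good window into three runs of eight levels. By Lemma \ref{lem:width_one}, two of the runs have no level of size one, and the third has at most one. By Lemma \ref{lem:width_two}, each of the first two has a level of size at least three. Hence a good window contains at least $17+17+15=49$ vertices. Altogether,
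$$ \frac{\ell}{24}-2\leq\frac{2n}{D}+\Bigl(\frac1{49}+o(1)\Bigr)n_D. $$
We multiply by $48\ln\mu$ and apply Lemma \ref{lem:light} with $t=\mu$, to obtain
$$ 2\ell\ln\mu\leq\Bigl(\frac{48}{49}+o(1)\Bigr)n\ln(\mu/d)+O(n). $$
Together with \eqref{eq:many_levels}, this shows that $\ln(\mu/d)=O(1)$.
\end{proof}

For $3$-connected graphs, we contradict Lemma \ref{lem:small_entry} directly. The following estimate does not refer to the pair $X,Y$, and it holds however small the spectral gap is.

\begin{lemma}
\label{lem:three_connected}
Let $G$ be a $3$-connected graph whose spectral radius $\lambda$ is sufficiently large, and let $D=(\ln\lambda)^2$. Then, for every vertex $v$,
$$ \chi_{G-v}(\lambda)\geq\lambda^{\,n-2n_D/3}\,e^{-O(n)}. $$
\end{lemma}
\begin{proof}
Let $\mathbf{x}$ be the principal eigenvector of $G$, scaled so that its least entry is $1$, and let $h(u)=\log_\lambda x_u$. The values of $h$ at adjacent vertices differ by at most $1$. Give each edge $uw$ the conductance $x_ux_w$. The weighted Laplacian is then $\mathrm{diag}(\mathbf{x})(\lambda I-A_G)\,\mathrm{diag}(\mathbf{x})$.

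Call a vertex \textit{light} if its degree is at most $D$, and \textit{heavy} otherwise. As in the usual bound for dominating sets \cite[Chapter 1]{AS}, select each vertex with probability $(\ln D)/D$, and add $v$ and every heavy vertex with no selected neighbor. Some outcome is a set $Z\ni v$ of size at most $1+n(1+\ln D)/D$ such that every heavy vertex lies in $Z$ or has a neighbor in $Z$. Note that
\begin{equation}
\label{eq:Z}
\lambda^{|Z|}=e^{O(n)}.
\end{equation}

\noindent\textbf{Step 1:} We show that $\chi_{G-Z}(\lambda)\geq\lambda^ne^{-O(n)}$.

Let $\mathbf{f}$ be a unit eigenvector of $G-Z$ with eigenvalue $\theta\geq\lambda/2$, extended by zero on $Z$. Let $\mathbf{f}'$ and $\mathbf{f}''$ be its restrictions to the light and the heavy vertices. Then $\theta\|\mathbf{f}'\|\leq D\|\mathbf{f}'\|+\lambda\|\mathbf{f}''\|$. Since $D\leq\lambda/4$, this gives $\|\mathbf{f}''\|^2\geq1/17$. Keeping one edge to $Z$ for each heavy vertex outside $Z$, we obtain
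$$ \lambda-\theta=\sum_{uw\in E(G)}x_ux_w\Bigl(\frac{f_u}{x_u}-\frac{f_w}{x_w}\Bigr)^2\geq\frac{\|\mathbf{f}''\|^2}{\lambda}\geq\frac1{17\lambda}\geq e^{-\lambda}. $$
The claim follows from Lemma \ref{lem:product} and \eqref{eq:Z}.

\smallskip
\noindent\textbf{Step 2:} We put back the vertices of $Z\setminus\{v\}$.

Define $\pi:V(G)\to Z$ as follows. If $u\in Z$, let $\pi(u)=u$. If $u\notin Z$ is heavy, let $\pi(u)$ be a neighbor of $u$ in $Z$. If $u\notin Z$ is light, choose a neighbor $u^+$ with $x_{u^+}\geq\lambda x_u/D\geq2x_u$, and let $\pi(u)=\pi(u^+)$. The recursion terminates, and it traces a path from $u$ to $\pi(u)$. The steps from light vertices have total resistance at most $x_u^{-2}$, by a geometric series. There is at most one other step, of resistance at most $\lambda x_u^{-2}$.

Form a connected multigraph $\Gamma$ on $Z$. For each edge $uw$ of $G$ with $\pi(u)\neq\pi(w)$, it has an edge $e$ joining $\pi(u)$ and $\pi(w)$, of height $h(e)=\min\{h(u),h(w)\}$. By the previous paragraph, the ends of $e$ are joined in $G$ by a walk of resistance at most $5\lambda^{1-2h(e)}$.

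Let $T$ be a spanning tree of $\Gamma$ of maximum total height. List $Z$ as $z_0=v,z_1,z_2,\ldots$, so that each $z_k$ with $k\geq1$ is joined to an earlier vertex by an edge $e_k$ of $T$. Put $Z_k=\{z_0,\ldots,z_k\}$. By Remarks \ref{rmk:spectral} and \ref{rmk:networks}, the ratio $\chi_{G-Z_k}(\lambda)/\chi_{G-Z_{k-1}}(\lambda)$ is $x_{z_k}^2$ times the effective resistance between $z_k$ and $Z_{k-1}$. It is therefore at most $5\lambda^{1+2h(z_k)-2h(e_k)}$. Multiplying these bounds, and using Step 1 and $h(v)\geq0$, we get
\begin{equation}
\label{eq:Lambda}
\chi_{G-v}(\lambda)\geq\lambda^{n-2\Lambda}e^{-O(n)},\qquad\text{where}\quad\Lambda=\sum_{z\in Z}h(z)-\sum_{e\in T}h(e).
\end{equation}

\noindent\textbf{Step 3:} We show that $\Lambda\leq n_D/3+4|Z|$.

Let $\Gamma_t$ be the spanning subgraph of $\Gamma$ formed by the edges of height at least $t$. By maximality, $T$ contains a spanning tree of each component of $\Gamma_t$. Hence $\Lambda=\int_0^\infty F(t)\,dt$, where
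$$ F(t)=|\{z\in Z: h(z)\geq t\}|-|\{e\in T: h(e)\geq t\}| $$
equals the number of components of $\Gamma_t$ minus the number of $z\in Z$ with $h(z)<t$. Thus $F(t)$ is at most the number of components of $\Gamma_t$ on which $h\geq t$.

Call a component of $\Gamma_t$ \textit{quiet} if $h\geq t+1$ on all its vertices and it is also a component of $\Gamma_{t-1}$. A component on which $h\geq t$, and which is not quiet, contains a vertex $z$ with $t\leq h(z)<t+1$ or meets an edge $e\in T$ with $t-1\leq h(e)<t$. Such components contribute at most $3|Z|$ to the integral. The range $t\leq1$ contributes at most $|Z|$.

Now let $t>1$, let $K$ be a quiet component of $\Gamma_t$, and put
$$ W_K=\{u\in V(G):\pi(u)\in K,\ h(u)\geq t\}\supseteq K. $$
Let $w\notin W_K$ be a neighbor of $W_K$ in $G$. Then $h(w)\geq t-1$. As $K$ is a component of $\Gamma_{t-1}$, it follows that $\pi(w)\in K$, and hence that $h(w)<t$. Since $h(\pi(w))\geq t+1$, the vertex $w$ is neither equal nor adjacent to $\pi(w)$. So $w$ is light.

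A vertex with $h=0$ is neither in $W_K$ nor adjacent to it. As $G$ is $3$-connected, there are at least three such vertices $w$, and each of them determines $K$. Therefore the number of quiet components is at most one third of the number of light vertices $w$ with $t-1\leq h(w)<t$. Integrating over $t$ gives at most $n_D/3$. This completes Step 3, and the lemma follows from \eqref{eq:Z} and \eqref{eq:Lambda}.
\end{proof}

The main theorem now follows.

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph with at least three vertices such that $\lambda_1(G)\geq C\,d(G)$. If
\begin{enumerate}
\item[(a)] $\lambda_1(G)-\lambda_2(G)\geq e^{-\lambda_1(G)}$, or
\item[(b)] $G$ is $3$-connected,
\end{enumerate}
then $G$ is polynomially reconstructible.
\end{theorem}
\begin{proof}
Suppose that $G$ is not polynomially reconstructible. Then $G$ is a member of a pair $X,Y$ as above, and $\lambda=\lambda_1(G)\leq\mu$. It is enough to show that $\lambda=O(d)$. Under condition (a), this follows from Lemma \ref{lem:gap}.

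Under condition (b), we may assume that $\lambda\geq d$ and that $\lambda$ is large. Let $v$ be the vertex given by Lemma \ref{lem:small_entry}. All roots of $\chi_v$ are at most $\lambda$, so by \eqref{eq:c},
$$ \chi_v(\lambda)\leq\chi_v(\mu)=c\,y_v^2\leq d^ne^{O(n)}. $$
Therefore, with $D=(\ln\lambda)^2$,
\begin{align*}
n\ln(\lambda/d)&\leq\tfrac23\,n_D\ln\lambda+O(n)&&\text{by Lemma \ref{lem:three_connected}}\\
&\leq\bigl(\tfrac23+o(1)\bigr)\,n\ln(\lambda/d)+O(n)&&\text{by Lemma \ref{lem:light}.}
\end{align*}
Hence $\ln(\lambda/d)=O(1)$.
\end{proof}

We may assume that $C\geq3$. The theorem then has the following consequence, whose hypotheses do not mention eigenvalues.

\begin{corollary}
\label{cor:sparse}
Let $G$ be a connected graph with average degree at most $k$ and maximum degree $\Delta\geq C^2(k+1)^2$. If $G$ is $3$-connected, or has diameter at most $\sqrt{\Delta}/\ln\Delta$, then $G$ is polynomially reconstructible.
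\end{corollary}
\begin{proof}
We have $\lambda=\lambda_1(G)\geq\sqrt\Delta\geq C\,d(G)$. So we only need to check that the bound on the diameter $r$ implies condition (a). Note that it gives $r\leq\lambda/\ln\lambda\leq\lambda$.

Let $\mathbf{x}$ be the principal eigenvector of $G$, let $v$ be a vertex where it is largest, and let $\mathbf{x}'$ be its restriction to $G-v$. Write $\lambda^rx_i=(A_G^r\mathbf{x})_i$ as a sum over walks of length $r$ from $i$. The walks that begin with a fixed shortest path to $v$ contribute $\lambda^{r-\mathrm{dist}(i,v)}x_v\geq x_i$. Hence $A_{G-v}^r\mathbf{x}'\leq(\lambda^r-1)\mathbf{x}'$ entrywise, and $\lambda_1(G-v)^r\leq\lambda^r-1$. By interlacing,
$$ \lambda-\lambda_2(G)\geq\lambda-\lambda_1(G-v)\geq\frac{1}{r\lambda^{r-1}}\geq\lambda^{-r}\geq e^{-\lambda}. $$
\end{proof}

Planar graphs have average degree less than $6$, and a graph with a vertex adjacent to all the others has diameter at most $2$. We record these two special cases.

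\begin{corollary}
Every $3$-connected planar graph of maximum degree at least $49C^2$ is polynomially reconstructible. For all large $n$, so is every graph with $n$ vertices, at most $n^{3/2}/(4C)$ edges, and a vertex of degree $n-1$.
\end{corollary}

\begin{remark}
\label{rmk:left}
By Theorem \ref{thm:main}, each graph in a counterexample to Problem \ref{prob} is of one of two kinds. Either its spectral radius is less than $C\,d(G)$, or it can be disconnected by deleting at most two vertices and its two largest eigenvalues differ by less than $e^{-\lambda_1}$. We have not been able to exclude either kind.
\end{remark}

\end{document}
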